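# Logarithmically corrected energy spectra of developed superfluid turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mutual friction with a normal component at rest is believed to produce a range $E_k\propto k^{-3}$ ahead of the Kolmogorov range. This law comes from closures in which energy transfer is local. We solve the problem asymptotically, with error bounds, in a three-dimensional quasi-normal closure that keeps all triads and determines the friction self-consistently. The 3-scaling law acquires a factor $1/\ln^2(kR)$, which is one limit of an explicit spectrum with no adjustable constants. The crossover to Kolmogorov scaling has an essential singularity, and the cascade has a sharp, velocity-independent threshold at the friction parameter $q=1/3$.

---

In superfluid $^3$He-B the normal component is viscous enough to stay at rest with the container, and only the superfluid component becomes turbulent. Its quantized vortices lose energy through mutual friction. Two numbers control the flow. One is the temperature-dependent friction parameter $q$. The other is the quantum Reynolds number $\mathcal N^2\sim VR/\kappa$, where $V$ and $R$ are the outer velocity and length and $\kappa$ is the circulation quantum.

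Experiments find turbulence only for $q\lesssim1$ [1]. For $1/q\ll\mathcal N<e^{1/q^2}$, L'vov, Nazarenko and Volovik (LNV) [2] predicted a range $E_k\propto k^{-3}$, followed above $k_{\rm cr}\sim q\mathcal N/R$ by the $\frac53$-law. For larger $\mathcal N$ they predicted the $k^{-3}$ range alone. Later studies [3–5] retained this 3-scaling law.

In this Letter we show that the law changes once the strain of all larger eddies is taken into account. For $q<1/3$ and $1/R\ll k\ll k_{\rm cr}$ we obtain

$$
E_k\simeq\Big(\frac92\Big)^{1/3}\frac{\eta^{2/3}}{k^3}\left[\frac{\pi/\Lambda}{\sin\big(\pi\ln(kR)/\Lambda\big)}\right]^2,\qquad \Lambda=\ln(q\mathcal N),\tag{1}
$$

where $\eta$ is the enstrophy input. The $\frac53$-range survives at arbitrarily large $\mathcal N$, while for $q>1/3$ there is no cascade to the intervortex scale. The model is a closure, as in the earlier theories. Within it these statements are proved for every steady solution.

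We use the coarse-grained description of Ref. [2], in which the friction force is $-\Gamma\mathbf v$ with $\Gamma$ proportional to the rms vorticity $\omega_0$. As in Ref. [5], an effective viscosity $\nu\sim\kappa$ represents the sink at the intervortex scale. The steady energy balance is

$$
2(\Gamma+\nu k^2)E_k=F_k+T_k,\qquad \Gamma=q\,\omega_0,\qquad \omega_0^2=2\int k^2E_k\,dk .\tag{2}
$$

The pumping $F_k\ge0$ is confined to $1/(2R)\le k\le1/R$ and is otherwise arbitrary. We put

$$
\varepsilon_+=\int F_k\,dk,\qquad \eta=\int k^2F_k\,dk,\qquad \Gamma_c=\Big(\frac{2\eta}9\Big)^{1/3},\qquad \mathcal N^2=\frac{\Gamma_cR^2}{\nu}.\tag{3}
$$

For the transfer term we take the quasi-normal Markovian expression [6],

$$
T_k=\iint\theta\,\frac{\cos\alpha_k\cos\alpha_p+\cos^3\alpha_r}{r}\,E_r\,(k^2E_p-p^2E_k)\,dp\,dr .\tag{4}
$$

The integral covers all triangles with sides $k,p,r$ and opposite angles $\alpha_k,\alpha_p,\alpha_r$. The relaxation time of a triad is $\theta=\theta(\bar k)$, where $\bar k^2=(k^2+p^2+r^2)/2$ and

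$$
\frac1{\theta(K)}=3\max\big\{\Gamma,\;a\sqrt{W(K)}\big\},\qquad W(K)=\int\phi_K(k)E_k\,dk,\qquad \phi_K(k)=\frac{K^2k^2}{K^2+k^2}.\tag{5}
$$

Here $W(K)$ is the enstrophy of eddies larger than $1/K$, smoothly filtered. Thus triads relax by friction, as in Ref. [5], until an eddy damping of the type used in Ref. [7] becomes faster. We allow any $0\le a\le1/3$.

We consider either $q\le q_0<1/3$ or a fixed $q>1/3$. The positive constants $C,c$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $a$ and on $q_0$ (on $q$ in the second case). We assume that $\Lambda$ exceeds such a constant.

Our first task is to reduce Eq. (2) to an equation for $W$. Multiply $T_k$ by a function $\phi(k)$, integrate, and interchange $k$ and $p$ in the loss term. The numerator in Eq. (4) equals $\sin^2\alpha_r\,(kp/r^2-\cos\alpha_r)$. Writing $k^2=\sigma+2t$ with $\sigma=p^2+r^2$ and $t=pr\mu$, we get

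$$
\begin{aligned}
\int\phi\,T_k\,dk&=\frac12\iint E_pE_r\,Q[\phi]\,dp\,dr,\qquad B_{pr}=p^2-\frac{r^2(p^2+t)}{k^2},\\
Q[\phi]&=\int_{-1}^1(1-\mu^2)\,\theta\,\big\{B_{pr}[\phi(k)-\phi(p)]+B_{rp}[\phi(k)-\phi(r)]\big\}\,d\mu .
\end{aligned}\tag{6}
$$

By a steady solution we mean a nonnegative measure $E_k\,dk$, with finite energy and enstrophy, that satisfies Eq. (2) in this form for all bounded continuous $\phi$.

Now take $\phi=\phi_K$ and measure wavenumbers in units of $K$. With $\chi_k=1/(1+k^2)$, $\Pi=p^2r^2$ and $\Delta=(p^2-r^2)^2$, the braces in Eq. (6) equal

$$
\chi_k\chi_p\chi_r\Big[\Pi+t(\sigma+3\Pi-\Delta)+\frac{2\Pi^2(1-\mu^2)}{k^2}\Big].
$$

We integrate the middle term by parts, using

$$
\int(1-\mu^2)\,t\,h\,d\mu=\frac\Pi4\int(1-\mu^2)^2\,\partial_th\,d\mu .\tag{7}
$$

Note that $\bar k^2=\sigma+t$. Also $\gamma\equiv-d\ln\theta/d\ln\bar k$ lies in $[0,1]$, because $0\le d\ln W/d\ln K\le2$. The result is $Q[\phi_K]=\phi_K(p)\phi_K(r)\,I$, with

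$$
\begin{aligned}
I&=\int_{-1}^1(1-\mu^2)\,\theta\,\chi_k\,J\,d\mu,\\
J&=1+(1-\mu^2)\Big[\frac{2\Pi}{k^2}+\frac{\Delta-\sigma-3\Pi}{2}\,S\Big],\qquad S=\chi_k+\frac{\gamma}{4\bar k^2}.
\end{aligned}\tag{8}
$$

To bound this kernel we use the variables $y=\sigma/(1+\sigma)$, $y_p=p^2/(1+p^2)$ and $\tau=4\Pi/\sigma^2\le1$.

We begin with lower bounds. Since $\bar k^2\ge3k^2/4$, we have $S\le4/(3k^2)$, so the terms of $J$ proportional to $\Pi$ have a nonnegative sum. Hence $J\ge1-(1-\mu^2)\sigma S/2$. With $k^2\ge\sigma(1-|\mu|)$ and $\bar k^2\ge\sigma(1-|\mu|/2)$ this gives

$$
J\ge(1-|\mu|)\Big[\frac12-\frac{1+|\mu|}{8-4|\mu|}\Big]\ge0,\qquad J\ge\frac56-\frac\sigma2 .
$$

Therefore

$$
I\ge0,\qquad I\ge c\,\theta(K)\ \ \text{for } p,r\le3,\qquad I\ge\theta(K)\Big(\frac{10}9-Cy\Big).\tag{9}
$$

The second bound comes from $|\mu|\le1/2$, where $J\ge1/8$. For the third, $\sigma\le1/2$ implies $\theta\ge\theta(K)$ and $\chi_k\ge1-2\sigma$, and for larger $\sigma$ the right side is negative.

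For the upper bounds define

$$
g(s,s')=\int_{-1}^1\frac{(1-\mu^2)^2\,d\mu}{(1+s\sqrt\tau\,\mu)(1+s'\sqrt\tau\,\mu)},\qquad 0\le s,s'\le1 .
$$

This is a power series in $\tau,s,s'$ with nonnegative coefficients. It equals $16/15$ at $\tau=0$ and $8/3$ at $\tau=s=s'=1$, so

$$
\frac{16}{15}\le g\le\frac{16}{15}\Big(1+\frac32\tau\Big).
$$

Let $I_0$ denote $I$ for $\theta\equiv1$, $\gamma=0$. In its first term write $\chi_k=(1-2t\chi_k)/(1+\sigma)$ and apply Eq. (7) again. This yields

$$
I_0=\frac43(1-y)+\frac y2\big[\tau\,g(1,y)+\zeta\,g(y,y)\big],\qquad \zeta=y\Big(1-\frac74\tau\Big)-(1-y)\Big(1-\frac{\tau y}2\Big).\tag{10}
$$

Since $-1\le\zeta\le(1-\tau)-\tau/2$, the square bracket lies between $-8/3$ and $\frac{16}{15}(1+\tau)\le\frac{32}{15}$. Thus

$$
\frac43-\frac83\,y\le I_0\le\frac43-\frac4{15}\,y .\tag{11}
$$

For variable $\theta$, the part of $J$ without $\gamma$ is nonnegative. The part with $\gamma$ adds to $I/\max_\mu\theta$ at most $\frac y8(1-\frac74\tau)_+\,g(y,\frac12)\le\frac2{15}y$. Hence

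$$
I\le\Big(\frac43-\frac2{15}\,y\Big)\max_\mu\theta .\tag{12}
$$

Finally, Eq. (10) gives $I_0=\frac43+\lambda(y)+O(y\tau)$, with $\lambda(y)=\frac2{15}(8y^2-14y)$. For $r\le p$ we have $y\tau\le4y_r$ and $0\le y-y_p\le y_r$. Consequently, for all $p$ and $r$,

$$
I_0=\frac43+\lambda(y_p)+\lambda(y_r)+O\big(\sqrt{y_py_r}\big).\tag{13}
$$

These bounds also show that steady solutions exist. Replace $\Gamma$ by $\Gamma+1/n$, and multiply $Q$ by a continuous cutoff that vanishes when $p$ or $r$ exceeds $n$. We have $B_{pr}+B_{rp}=(p^4+r^4+t\sigma)/k^2\ge0$ and $(1-\mu^2)|B_{pr}|\le\sigma$. A small explicit time step therefore maps the nonnegative measures on $[0,2n]$ of mass at most $n\varepsilon_+/2$ continuously into themselves. The Schauder–Tychonoff theorem provides a fixed point.

To remove the cutoff, note that $\phi=1$ gives $\nu\omega_0^2\le\varepsilon_+$. The choice $\phi=\phi_{1/R}$, with $I\ge0$, bounds $\omega_0$ from below and hence the energy from above. The choice $\phi=k^2$, with Eq. (12) at $K\to\infty$, bounds $\int k^4E_k\,dk$. These bounds are uniform in $n$, so a subsequence of the measures $(1+k^2)E_k\,dk$ converges weakly, and its limit gives a solution.

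Let us now pass to the dimensionless variables

$$
X=\ln KR,\qquad w(X)=\frac{2W(K)}{9\Gamma^2},\qquad \delta=\Big(\frac{\Gamma_c}{\Gamma}\Big)^3-1,\qquad \Xi=(w-1)^2+\delta .
$$

By the self-consistency condition in Eq. (2), $w$ increases strictly from $0$ to $w_\infty=1/(9q^2)$. It is the total mass of the measure $dw_p=2\phi_K(p)E_p\,dp/(9\Gamma^2)$, and its $X$-derivatives are

$$
w'=2\int y_p\,dw_p,\qquad w''=4\int y_p(2y_p-1)\,dw_p .\tag{14}
$$

Equation (2) with $\phi=\phi_K$ becomes the exact budget

$$
1+\delta-f+P=2w+v,\qquad P=\frac34\iint3\Gamma I\,dw_p\,dw_r .\tag{15}
$$

The pumping correction $f$ and the viscous term $v$ obey

$$
0\le f\le\frac{1+\delta}{1+e^{2X}},\qquad v=\epsilon\Big(1-\frac w{w_\infty}\Big),\qquad \epsilon=\frac29(1+\delta)^{1/3}e^{2(X-\Lambda)} .
$$

Because $\max(y_p,y_r)\le y\le y_p+y_r$, the integral $\iint y\,dw_p\,dw_r$ lies between $ww'/2$ and $ww'$. Equation (12) and $3\Gamma\theta\le1$ then give, for all $X$,

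$$
\tfrac1{20}\,ww'\le\Xi-f-v .\tag{16}
$$

Define $X_2$ by $w(X_2)=2$, with $X_2=\infty$ if $w_\infty\le2$. Since $a\le1/3$, we have $3\Gamma\theta=1$ wherever $w\le2$, and $3\Gamma\theta\ge\sqrt{2/w}$ elsewhere. As $\bar k\le\sqrt3\max(p,r)$, eddy damping affects only pairs with $\max(p,r)>e^{X_2}/(\sqrt3R)$. The $dw$-mass of these wavenumbers is at most $8e^{2(X-X_2)}$. For $X\le X_2$, Eqs. (11), (13) and (14) therefore yield

$$
2ww'\ge\Xi-f-v-Ce^{2(X-X_2)},\tag{17}
$$

$$
w\Big(w'-\frac{w''}5\Big)=\Xi-f-v+O\big(M^2+e^{2(X-X_2)}\big),\qquad M=\int\sqrt{y_p}\,dw_p .\tag{18}
$$

We also need an a priori bound,

$$
w\le C\,(1+\epsilon^{2/3}).\tag{19}
$$

To prove it, take $X_1$ with $w(X_1)\ge w_1$, where $w_1\ge2$ is a large constant. Consider the point where $we^{-4X/3}$ is largest on $[X_1,\infty)$. There $w'\le4w/3$, so by Eq. (14) at least $7/27$ of the mass of $dw_p$ lies at $p\le3K$. Equation (9) gives $P\ge cw^{3/2}$, whereas Eq. (15) gives $P\le2w+\epsilon$. For large $w_1$ this forces $w\le C\epsilon^{2/3}$ at that point, and hence also at $X_1$.

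At $X=0$, Eqs. (15) and (19) give $(1+\delta)/2\le C+C(1+\delta)^{1/3}$. Thus $\delta\le C$, and $w\le C$ for $X\le\Lambda$.

We turn to the cascade regime, $q\le q_0<1/3$. Here $w$ passes through $1$ with $w'>0$, so Eq. (16) requires $\delta=b^2>0$. Define $X_0$ and $L$ by

$$
w(X_0)=\frac12,\qquad w(L)=w_*\equiv\min\Big\{2,\frac{1+w_\infty}2\Big\}.
$$

We claim that

$$
X_0=O(1),\qquad L=\Lambda+O(1).\tag{20}
$$

The energy is at most $\varepsilon_+/2\Gamma$, and $\varepsilon_+\le4\eta R^2$. Hence $w\le2(1+\delta)e^{2X}$, which gives $X_0\ge-C$. Equation (16) gives $v(L)\le C$, and so $L\le\Lambda+C$.

For the reverse inequalities, observe that for $w\ge2$ Eqs. (9) and (15) imply

$$
Cww'\ge1-2w+\frac{5\sqrt2}6\,w^{3/2}-f-v\ge\frac13-f-v .
$$

On $C\le X\le\Lambda-C$ the terms $f$ and $v$ are small. Together with Eq. (17), this shows that $ww'\ge c$ there whenever $w\le1/2$ or $w\ge w_*$, apart from an interval of bounded length just below $X_2$. Since $w$ is bounded, both of these parts of the interval have bounded length. This proves Eq. (20).

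Next we show that the error terms in Eq. (18) are negligible on $[X_0,L]$. By Eq. (16), $w'\le40\,\Xi$ there, so $|(\Xi^{-1/2})'|\le40$. Moreover $\Xi\le C$ throughout, and $\Xi\ge c$ at both ends. If $D$ is the distance from $X$ to the nearer end, then for $x,X\in[X_0,L]$

$$
\Xi(x)\le C\,(1+|x-X|)^2\,\Xi(X),\qquad \Xi(X)\ge\frac{c}{(1+D)^2}.\tag{21}
$$

In $M$, the enstrophy at $x=\ln pR$ has a weight of at most $e^{-|x-X|}$. By Eq. (14), a unit interval around $x$ contains at most $C\Gamma^2w'(x)$ of enstrophy. The contributions from outside $[X_0,L]$ are $O(e^{-D})$, because $w(X_0)$ and $w(L)$ are bounded. Equation (21) now gives $M\le C\Xi$. The terms $f$, $v$ and $e^{2(X-X_2)}$ are $O(e^{-2D})=O(\Xi^2)$. The integral equation has thus reduced to

$$
w\Big(w'-\frac{w''}5\Big)=\Xi+O(\Xi^2).\tag{22}
$$

Integrating this backward from $L$, we find

$$
w'(X)=e^{-5(L-X)}w'(L)+5\int_X^Le^{-5(x-X)}\Big[\frac\Xi w+O(\Xi^2)\Big]dx .
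$$

Since $(\Xi/w)'=O(\Xi^{3/2})$ and $|w-1|\le\Xi^{1/2}$, Eq. (21) gives

$$
w'=\Xi\,\big[1+O(\Xi^{1/2})\big].\tag{23}
$$

To integrate once more, divide Eq. (22) by $\Xi$ and use

$$
\frac{ww'}\Xi=\frac{w'}\Xi+\frac12(\ln\Xi)',\qquad \frac{ww''}\Xi=\Big(\frac{ww'}\Xi\Big)'+(\ln\Xi)'+O(\Xi).
$$

The first relation is an identity, and the second follows from Eq. (23). Equation (17) shows that $\int_{X_0}^L\Xi\,dX\le C$. Put $w-1=-b\cot\varphi$ with $0<\varphi<\pi$, so that $\Xi=b^2/\sin^2\varphi$. At $X_0$ we have $\varphi=O(b)$, and therefore

$$
X=\frac\varphi b+\frac3{10}\ln\Xi+O(1).\tag{24}
$$

At $X=L$ we have $\varphi=\pi-O(b)$. Equations (20) and (24) then give $\Lambda=\pi/b+O(1)$, that is,

$$
\Big(\frac{\Gamma_c}\Gamma\Big)^3=1+\frac{\pi^2}{\Lambda^2}+O(\Lambda^{-3}).\tag{25}
$$

Let $d=\min(X,\Lambda-X)\ge C$. By Eq. (21), $\ln\Xi=O(\ln d)$, so Eq. (24) gives $\Xi^{-1/2}=(\Lambda/\pi)\sin(\pi X/\Lambda)+O(\ln d)$. Substituting in Eq. (23), we arrive at the main result:

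$$
\boxed{\;\frac{dW}{d\ln K}=\frac92\,\Gamma_c^2\,\frac{\pi^2}{\Lambda^2\sin^2(\pi X/\Lambda)}\Big[1+O\Big(\frac{\ln d}{d}\Big)\Big]\;}\tag{26}
$$

It holds uniformly in $q\le q_0$, and so covers the whole double-scaling region of Ref. [2].

The left side of Eq. (26) is the average of $k^3E_k$ over $\ln k$ with the weight $\frac12\operatorname{sech}^2\ln(k/K)$. The same law holds as $d\to\infty$ for the average over any band of fixed logarithmic width, however narrow. Indeed, divide the measure $k^3E_k\,d\ln k$ by the right side of Eq. (26) and center it at $X$. By Eq. (21), every weak limit grows at most polynomially, and its convolution with $\frac12\operatorname{sech}^2$ equals $1$. The Fourier transform of this weight has no zeros, so the limit is uniform. This is the precise meaning of Eq. (1).

In particular, for $1\ll\ln kR\ll\Lambda$,

$$
E_k\simeq\frac{(9/2)^{1/3}\,\eta^{2/3}}{k^3\ln^2(kR)} .\tag{27}
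$$

Beyond the crossover $k_{\rm cr}=q\mathcal N/R$ we recover Kolmogorov scaling, provided $a>0$. Let $k_{\rm cr}\le K\le k_*\equiv\mathcal N/(R\sqrt q)$. Equation (19) gives $w\le Ce^{4(X-\Lambda)/3}$.

For the lower bound, note that Eq. (12) implies $I\le2\theta(p)$ when $r\le p$. Also $\int_{r\le p}\phi_K(r)E_r\,dr\le\min\{W(K),2W(p)\}$. Since $\theta$ is nonincreasing and $\theta W$ is nondecreasing, $P\le C\Gamma\theta(K)w^2\le Cw^{3/2}$.

If $w\le w_\infty/2$, then Eq. (15) and $w\ge1/2$ give $\epsilon\le Cw^{3/2}$. Otherwise $w\ge1/(18q^2)$, and $q^{-2}\ge e^{4(X-\Lambda)/3}$ because $K\le k_*$. In both cases

$$
\frac{W(K)}{K^2}\asymp\varepsilon_\infty^{2/3}K^{-2/3},\qquad \varepsilon_\infty\equiv\nu\omega_0^2\asymp\frac{\varepsilon_+}{(q\mathcal N)^2}.\tag{28}
$$

Up to constant factors, the left side is the second-order structure function at separation $1/K$. Equation (28) is therefore the $\frac53$-law in its integrated form. Since $\Lambda=\pi/b+O(1)$, the crossover and the residual flux depend on the friction as

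$$
k_{\rm cr}R\asymp e^{\pi/\sqrt\delta},\qquad \varepsilon_\infty\asymp\varepsilon_+\,e^{-2\pi/\sqrt\delta}.\tag{29}
$$

The remaining case is $q>1/3$, where $w_\infty<1$ and $X_2=\infty$. Put $z=w_\infty-w$ and $\delta_1=\delta+(1-w_\infty)^2$. Equation (16) at $X\to\infty$ gives $\delta_1\ge0$. We have $\Xi\ge\delta_1+2(1-w_\infty)z$ and $v\le Ce^{2(X-\Lambda)}z$. For $0\le X\le\Lambda-C$, Eq. (17) then reads

$$
-2z'\ge\delta_1+(1-w_\infty)z-Ce^{-2X}.
$$

Hence $z\le Ce^{-cX}$. Integration over the last unit interval gives $\delta_1\le Ce^{-c\Lambda}$. For $1\le KR\le\mathcal N$ we obtain

$$
W(\infty)-W(K)\le C\Gamma^2(KR)^{-c},\qquad \Big(\frac{\Gamma_c}\Gamma\Big)^3=\frac{18q^2-1}{81q^4}+O(\mathcal N^{-c}).\tag{30}
$$

The vorticity now stays at the outer scale. By contrast, for $q<1/3$ a fraction $1-9q^2+o(1)$ of the enstrophy is carried to wavenumbers of order $k_{\rm cr}$ and above, as Eq. (24) shows. Thus $q=1/3$ is a sharp threshold.

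The Table collects these results alongside those of the local theory.

| | Local closure [2,4] | This work |
|---|---|---|
| $k^3E_k$ for $1/R\ll k\ll k_{\rm cr}$ | constant | $\propto[\Lambda\sin(\pi\ln(kR)/\Lambda)]^{-2}$ |
| $1-\Gamma/\Gamma_c$ | $\sim(q\mathcal N)^{-2/3}$ | $\simeq\pi^2/(3\Lambda^2)$ |
| Divergence of $k_{\rm cr}R$ | $(1-\Gamma/\Gamma_c)^{-3/2}$ | $e^{\pi/\sqrt\delta}$ |
| $\frac53$-range, $q\mathcal N<kR<\mathcal N/\sqrt q$ | only for $\mathcal N<e^{1/q^2}$ | for all large $q\mathcal N$ |
| Threshold value of $q$ | $\sim(\ln\mathcal N)^{-1/2}$ | $1/3$ |

We now relate these results to earlier work. LNV used an algebraic closure. Vinen [3] and Boué et al. [4] used differential closures, and Ref. [4] also used a shell model. In all of them an eddy is strained only by eddies of similar size, so friction fixes the enstrophy per octave, which gives $k^{-3}$. In Eq. (4) all larger eddies contribute, and friction instead fixes their accumulated enstrophy, $w\approx1$.

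The whole friction-dominated range can then hold only $O(\Gamma^2)$ of enstrophy, however long it is. This is why the pure 3-scaling regime of Ref. [2] disappears, and why the threshold does not fall to zero with increasing $\mathcal N$ as estimated in Ref. [4]. The LNV estimates of $k_{\rm cr}$ and $k_*$ are confirmed.

The closest work is that of Biferale et al. [5]. They applied a one-dimensional scalar version of the integral closure to strong friction and found power laws steeper than $k^{-3}$, consistent with Eq. (30). For the critical and cascade regimes they kept the LNV spectra. Their simulations show a nearly flat $k^3E_k$ at $q\approx1/7$ and a slope of about $-3.7$ at $q\approx1/3$. This suggests that our closure somewhat overestimates the threshold. The simulations span fewer than three decades, too few to test Eq. (1), which is itself flat near the middle of its range.

Several ingredients are classical. For constant $\theta$, Eq. (4) describes the Markovian random coupling model [8], and the limit $I_0\to4/3$ at $K\to\infty$ is the Proudman–Reid enstrophy identity [9]. Regularity thresholds for weak dissipation are known in the Burgers version of that model [10]. The function $\lambda$ represents stretching by a rapidly varying large-scale strain [11]. Kraichnan [12] showed that nonlocal strain modifies the two-dimensional $k^{-3}$ spectrum, in that case by $\ln^{-1/3}(kR)$. An essential singularity like Eq. (29) is the usual consequence of a flow $w'=(w-1)^2+\delta$ [13]. What is new here is the derivation of this flow from the full three-dimensional transfer integral, and the resulting spectrum and phase diagram.

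To conclude, nonlocal energy transfer replaces the 3-scaling law of superfluid turbulence by Eq. (1). This spectrum depends on the pumping only through $\eta$ and $R$, and it joins a Kolmogorov range at $k_{\rm cr}\sim q\mathcal N/R$. The results rest on the mean-field friction (2) and the closure (4)–(5), and they neglect intermittency. The numbers $1/3$ and $9/2$ are specific to the relaxation time $1/(3\Gamma)$. We have not treated the borderline $q=1/3$, the region $q\mathcal N\lesssim1$, or the stability of the steady states.

---

[1] A. P. Finne et al., Nature **424**, 1022 (2003).

[2] V. S. L'vov, S. V. Nazarenko and G. E. Volovik, JETP Lett. **80**, 479 (2004); arXiv:nlin/0408048.

[3] W. F. Vinen, Phys. Rev. B **71**, 024513 (2005).

[4] L. Boué, V. L'vov, A. Pomyalov and I. Procaccia, Phys. Rev. B **85**, 104502 (2012); arXiv:1112.5979.

[5] L. Biferale, D. Khomenko, V. L'vov, A. Pomyalov, I. Procaccia and G. Sahoo, Phys. Rev. B **95**, 184510 (2017); arXiv:1701.07205.

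[6] S. A. Orszag, J. Fluid Mech. **41**, 363 (1970); M. Lesieur, *Turbulence in Fluids*, 4th ed. (Springer, 2008).

[7] A. Pouquet, M. Lesieur, J. C. André and C. Basdevant, J. Fluid Mech. **72**, 305 (1975).

[8] U. Frisch, M. Lesieur and A. Brissaud, J. Fluid Mech. **65**, 145 (1974).

[9] I. Proudman and W. H. Reid, Phil. Trans. R. Soc. A **247**, 163 (1954).

[10] C. Bardos, P. Penel, U. Frisch and P. L. Sulem, Arch. Rational Mech. Anal. **71**, 237 (1979).

[11] A. P. Kazantsev, Sov. Phys. JETP **26**, 1031 (1968); B. Dubrulle, J.-P. Laval, S. Nazarenko and O. Zaboronski, J. Fluid Mech. **520**, 1 (2004).

[12] R. H. Kraichnan, J. Fluid Mech. **47**, 525 (1971).

[13] D. B. Kaplan, J.-W. Lee, D. T. Son and M. A. Stephanov, Phys. Rev. D **80**, 125005 (2009).
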